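# Can a sextic K3 surface have more than 42 lines? – On the bound in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^4$ be a smooth complete intersection of a quadric and a cubic over an algebraically closed field of characteristic different from 2 and 3. We show that $X$ contains at most 42 lines. The bound is attained in each of these characteristics, and is new for supersingular surfaces. We prove it by studying the lines of the quadric that have three-point contact with $X$. If the quadric is singular, we also determine the surfaces with 42 lines.

---

Can a surface acquire more lines in characteristic $p$ than any complex surface of its kind has? For smooth quartics in $\mathbb P^3$ the answer is known. Segre [S] stated the bound 64 over $\mathbb C$. Rams and Schütt [RS1] corrected his proof and extended it to all $p\neq 2,3$. The maximum is 112 for $p=3$ [RS2] and 60 for $p=2$ [D2].

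The next K3 surfaces are the sextics in $\mathbb P^4$ and the octics in $\mathbb P^5$. Over $\mathbb C$, Degtyarev [D1] found the maxima to be 42 and 36, by a computer-aided classification of lattices. These bounds pass to surfaces of finite height in odd characteristic, which lift to characteristic zero together with their Néron–Severi groups [J]. They do not pass to supersingular surfaces: Degtyarev and Rams [DR] recently found an octic with 38 lines in characteristic 5. They also gave sextics with 42 lines for every $p>3$, but no upper bound. Theorem 1 below shows that their sextics are extremal.

Our starting point is the classical idea of Salmon and Clebsch that the lines of a surface are components of its flecnodal curve (see [S], [RS1], [BR]). We study the remaining components. Most of them satisfy an inequality, and the others satisfy a congruence in the spirit of the Camacho–Sad formula [CS]. No lifting or machine computation is used.

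## §1. Statements of results

The ground field is algebraically closed of characteristic $p\ne2,3$. We allow $p=0$, in which case a congruence mod $p$ means an equality. We fix a smooth complete intersection
$$X=Q\cap\{F=0\}\subset\mathbb P^4$$
of a quadric and a cubic, with hyperplane class $H$. Thus $K_X=0$, $H^2=6$ and $c_2(X)=24$. A line on $X$ has normal bundle $\mathcal O(-2)$, so the scheme of lines is finite and reduced. Let $N$ be the number of lines.

**Theorem 1.** *One has $N\le42$. For every $p\neq 2,3$ this is the exact maximum.*

The lower bound is due to Degtyarev and Rams ([DR], Theorem 1.1 and Remark 2.4). They show that for $p\ne 2,3$ and $\lambda^3\ne0,4$, the surface
$$X_\lambda:\qquad x_1x_2-x_3x_4=x_0^3+x_1^3+x_2^3+x_3^3+x_4^3-3\lambda x_0x_1x_2=0$$
is smooth and contains 42 lines.

The singular locus of $Q$ is a linear space that misses $X$. Hence $Q$ is either smooth or a cone over a smooth quadric surface, and Theorem 1 follows from the next two statements.

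**Theorem 2.** *If $Q$ is a cone, each of its two pencils of planes carries at most 21 lines of $X$, and $N\le 42$. If $N=42$, then $X$ is projectively equivalent to some $X_\lambda$.*

Over $\mathbb C$, the last assertion is proved in [DR] using the classification in [D1].

**Theorem 3.** *If $Q$ is smooth, then $N\le42$.*

We make no claim for $p=2,3$, nor about whether equality can occur in Theorem 3.

## §2. Proofs

*Proof of Theorem 2.* Write $Q=\{x_1x_2=x_3x_4\}$, and put $(x_1,x_2,x_3,x_4)=(s_0t_0,s_1t_1,s_0t_1,s_1t_0)$. The vertex is not on $X$, so we may assume
$$F=x_0^3+a(s,t)x_0+b(s,t),$$
with $a,b$ of bidegrees $(2,2)$ and $(3,3)$. The maps $s,t:X\to\mathbb P^1$ are fibrations in plane cubics, and their general fibers are smooth because $p\ne2,3$. The fiber classes satisfy $E_s^2=E_t^2=0$ and $E_s\cdot E_t=3$. Every line of $X$ lies in a fiber of exactly one of the two maps.

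The Hessian of $F$ in the variables $(x_0,t_0,t_1)$ cuts out an effective divisor of class $7E_s+3E_t$. This divisor contains every line $L$ in a fiber of $s$, and $L\cdot E_t=1$. Since $E_t$ is nef, there are at most $(7E_s+3E_t)\cdot E_t=21$ such lines. The same holds for $t$.

Suppose $N=42$. Then every other component of the Hessian divisor lies in a fiber of $t$. So $t$ takes constant values at the nine flexes of the generic fiber of $s$. Each line $t=\text{const}$ contains zero, one or three of these flexes.

If at most one such line contains three, then six flexes are rational over the function field of the base, and hence all nine are. An elliptic curve with rational 3-torsion has only singular fibers of type $I_{3j}$. Our fibers are plane cubics and $c_2=24$, so there are eight triangles. This gives 24 lines, which is too many.

So two such lines, say $t_0=0$ and $t_1=0$, contain three flexes each. They meet at the vertex, which is off the cubic, so they are two sides of an inflection triangle. In the coordinates of that triangle the cubic is a combination of the three cubes and the product of the coordinates. As $F$ has no $x_0^2$ term, the third side is $x_0=0$. Thus
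$$a=c(s)t_0t_1,\qquad b=b_0(s)t_0^3+b_1(s)t_1^3 .$$
The flexes on $x_0=0$ have constant $t$, so $b_0/b_1$ is constant. Exchanging $s$ and $t$ and rescaling, we obtain
$$F=x_0^3-3\lambda\, s_0s_1t_0t_1\,x_0+(s_0^3+s_1^3)(t_0^3+t_1^3).\qquad\square$$

For the rest of the paper $Q$ is smooth, and we assume $N\geq43$ in order to reach a contradiction.

### The contact curve

Let $\langle\,,\rangle$ be the polar form of $Q$. A pointed line on $Q$ is given by a *frame* $(P,v)$, where $P$ represents the point and $P,v$ span the line $\ell$. Write
$$F(P+tv)=a_0+a_1t+a_2t^2+a_3t^3 .$$
In the fourfold of pointed lines, define the subschemes
$$S=\{a_0=a_1=0\},\qquad Z=S\cap\{a_2=0\},\qquad \Lambda=Z\cap\{a_3=0\}.$$
Then $\Lambda$ is the reduced disjoint union of the tangent lifts $\tilde L$ of the lines $L\subset X$.

Let $\mathbb P(T_X)$ be the bundle of tangent directions, and put $\xi=c_1(\mathcal O(1))$. Then $\xi H^2=6$, $\xi^2H=0$ and $\xi^3=-24$. The scheme $S\subset\mathbb P(T_X)$ is the divisor of null directions, of class $2\xi+2H$. Since $Q$ contains no plane, $\pi:S\to X$ is a finite flat double cover. It has $\omega_S=2H$, and is branched along the quartic $\delta(P)=0$, where $\delta(P)$ is the dual quadratic form of $Q$ evaluated on $dF(P)$.

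The section $a_2$ has class $2\xi+3H$ on $S$, and $a_3$ has class $3\xi+3H$ on $Z$. For a curve $\Gamma\subset S$, put
$$h(\Gamma)=H\cdot\Gamma,\qquad \gamma(\Gamma)=\tfrac12(2H-\xi)\cdot\Gamma .$$
For example, $h(\tilde L)=1$ and $\gamma(\tilde L)=2$.

Every pointed line is the origin of a *standard chart* $(x,y,z,q)$, in which $Q=x_0x_4+x_1x_2+x_3^2$ and
$$P=(1,x,y,z,-xy-z^2),\qquad v=D_1P.$$
Here we use the vector fields
$$D_1=\partial_x-q^2\partial_y+q\partial_z,\quad D_2=\partial_z-2q\partial_y,\quad D_3=\partial_y,\quad D_4=\partial_q .$$
The only nonzero products among the $D_iP$ are $\langle D_1P,D_3P\rangle=1$ and $\langle D_2P,D_2P\rangle=2$.

Put $w_i=D_2a_i$ and $u_i=D_3a_i$, and abbreviate $w=w_0$, $u=u_0$. We have
$$D_1a_i=(i+1)a_{i+1},\qquad D_4a_i=w_{i-1}\quad (w_{-1}=0).$$
On $S$, the functions $u,w$ have no common zero, because $X$ is smooth. With $\delta$ suitably scaled, $\delta(P)=w^2$ on $S$.

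Along $Z$, the Jacobian matrix of $a_0,a_1,a_2$ with respect to the $D_i$ is
$$\begin{pmatrix}0&w&u&0\\0&w_1&u_1&w\\3a_3&w_2&u_2&w_1\end{pmatrix}.\tag1$$
Its vector of signed maximal minors is
$$\alpha=JD_1+3a_3\bigl(-uwD_2+w^2D_3+(uw_1-wu_1)D_4\bigr),$$
where $J=w_1(wu_1-uw_1)-w(wu_2-uw_2)$.

If $w\equiv0$ on a curve $\Gamma\subset S$, then $T_X=T_\ell^\perp$ along $\Gamma$, and the form identifies $(T_X/T_\ell)^{\otimes2}$ with $\mathcal O(2H)$. Since $T_X/T_\ell$ has class $\xi$, we get
$$w|_\Gamma\equiv0\quad\Longrightarrow\quad \xi\cdot\Gamma=h(\Gamma),\quad \gamma(\Gamma)=h(\Gamma)/2.\tag2$$

**Lemma 1.** *$Z$ is a reduced curve. If $R$ is the union of its components outside $\Lambda$, then*
$$h(R)=60-N,\qquad\gamma(R)=90-2N.\tag3$$

*Proof.* Take a chart in which a given $\tilde L$ is $y=z=q=0$. The derivatives of $F|_\ell$ in the three directions in which $\ell$ can move on $Q$ are the polynomials $w(x),u(x),xw(x)$. They have degree at most 3. They are independent because the scheme of lines is reduced. As $p\ne2,3$, their Wronskian $\pm2J$ is nonzero. So $Z$ is a smooth curve at the general point of $\tilde L$. We also see that $w|_{\tilde L}$ is a nonzero polynomial of degree at most 2, so $\delta\not\equiv0$ on $X$.

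At a general point of any component of $S$ we therefore have $a_3w\ne0$. If this point lay in $Z$, then (1) would have rank 3 there. So $Z$ contains no component of $S$. It is thus a local complete intersection curve of class $(2\xi+2H)(2\xi+3H)$, with $H\cdot Z=60$ and $\xi\cdot Z=-60$. It remains to prove that it is generically reduced.

Suppose $\alpha\equiv0$ on a component $\Gamma\not\subset\Lambda$, and put $h=h(\Gamma)\le60-N\le17$. Then $w\equiv w_1\equiv0$ on $\Gamma$, and $\pi|_\Gamma$ is birational onto its image. On the normalization of $\Gamma$, of genus $g$, write $dP=\sum_{i\le3}\omega_iD_iP$. By (1),
$$\omega_3=0,\qquad 3a_3\omega_1+w_2\omega_2=0 .$$
Hence $\omega_2\not\equiv0$.

At a zero of $a_3$ the line $\ell$ lies in $X$, and $w|_\ell$ is a nonzero polynomial of degree at most 2 with a double root. So $w_2\ne0$ there, and $\omega_2$ vanishes to at least the order of $a_3$. Now $\omega_2$ is a 1-form with values in $T_X/T_\ell$, so (2) gives $2g-2+h\ge6h$. Adjunction and the Hodge index theorem give $2g-2\le h^2/6$. Thus $h\ge30$, a contradiction. $\square$

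We use the following facts about the dualizing sheaf of a reduced curve (see [C], §5.2).

- It is a sheaf of rational 1-forms containing the regular forms on the normalization. The two sheaves agree exactly at the smooth points.
- Its sections that vanish on some of the components form the dualizing sheaf of the union of the other components.

By adjunction, $\omega_Z$ has class $2\xi+5H$, and is generated by the form taking the value 1 on $\alpha$. The ideal of $\Lambda$ in $Z$ is $(a_3)$. So $\omega_R$ is invertible of class $2H-\xi$, and is generated by the form taking the value 1 on
$$\tau=\alpha/a_3 .$$
Differentials of regular functions lie in $\omega_R$. Therefore **$\tau$ is regular on $R$, and $R$ is smooth wherever $\tau\ne0$.** Note also that $\deg\omega_R|_\Gamma=2\gamma(\Gamma)$ for $\Gamma\subset R$.

### Null components

Call a component of $R$ *null* if $w\not\equiv0$ on it and its image in $X$ is everywhere tangent to a null direction. Call the other components *ordinary*.

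Put $W=J+3u^2a_3$, and define a rational vector field tangent to $S$ by
$$T=-u^2D_1-uwD_2+w^2D_3+\Bigl(uw_1-wu_1+\frac{2u^2a_2}{w}\Bigr)D_4 .$$
Its image in $T_X$ is regular and nowhere zero. It spans the null direction conjugate to $\ell$ under the covering involution $\iota$ of $\pi$. On a component of $R$ with $w\not\equiv0$,
$$\tau=\frac W{a_3}D_1+3T,\qquad \langle\tau P,\tau P\rangle=6\,\delta(P)\,\frac W{a_3}.\tag4$$
So such a component is null exactly when $W$ vanishes on it.

For any rational frame $(P,v)$ on $S$, set
$$\beta=\frac{\langle Tv,TP\rangle}{\langle v,TP\rangle},\qquad \psi=T\log(a_2\delta)-2\beta,\qquad \phi=T\log\delta-3\beta .$$
Replace the frame by $(\lambda P,\mu v+cP)$. Then $a_2$ is multiplied by $\lambda\mu^2$ and $\delta$ by $\lambda^4$. Since $TP$ is null, $\beta$ increases by $T\log(\mu/\lambda)$. Thus
$$\psi\mapsto\psi+7\,T\log\lambda,\qquad \phi\mapsto\phi+7\,T\log\lambda-3\,T\log\mu.\tag5$$

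In a standard chart, put $\rho=wD_3w-uD_2w$. Using $D_4w=-2u$, one computes
$$\beta=-\frac{2u\,Tq}{w},\qquad Tw=-u^2w_1-2u\,Tq+w\rho,\qquad Ta_2=-W+\frac{2u^2w_1a_2}{w}.$$
The poles along $w=0$ cancel, and we obtain
$$\psi=2\rho-\frac{W}{a_2}\ \text{ on }S,\qquad \phi=2\rho-2uu_1\ \text{ on a null component.}\tag6$$

**Lemma 2.** *A null component $C$ is a smooth connected component of $R$, of genus $\gamma(C)+1$, and*
$$h(C)\equiv3\gamma(C)\pmod p .$$
*The union of the null components maps birationally onto its image in $X$. No component of $R$ lies over a line.*

*Proof.* On $C$ we have $\tau=3T$, which is nowhere zero. So $R$ is smooth along $C$, and $\omega_C=\omega_R|_C$.

Choose a rational frame on $C$, and consider the rational 1-form whose value on $T$ is $\phi$. It does not depend on the scaling of $T$. By (5) and (6), its residue at any point is $7\operatorname{ord}\lambda-3\operatorname{ord}\mu$, where $\lambda,\mu$ compare our frame with a standard one. The line bundles spanned by $P$ and by $v \bmod P$ have degrees $-h$ and $2\gamma-3h$. The residue theorem gives
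$$0\equiv-7h-3(2\gamma-3h)=2(h-3\gamma).$$

At a general point of $\pi(C)$, the line $\ell$ is recovered as the null direction that is not tangent to $\pi(C)$. This proves birationality.

A component of $R$ over a line $L$ would be $\iota\tilde L$. It would be null, with $h=1$ and $\gamma=-1$, giving $4\equiv0 \pmod p$. $\square$

**Lemma 3.** *If every component of $R$ is null, then $N\equiv42\pmod p$.*

*Proof.* Normalize $P$ so that a general linear form takes the value 1 on it, and let $H_0$ be the corresponding hyperplane section. By (5), $\psi$ is then a well defined rational section of $\iota^*\mathcal O_S(1)$. Since $S$ has degree 2 on the fibers of $\mathbb P(T_X)$, we have $\pi_*\mathcal O_S(1)=\Omega_X$. So there is a unique rational 1-form $\omega$ on $X$ with $\omega(\pi_*T)=\psi$. It is regular at every point over which $\psi$ is regular.

By hypothesis $W$ vanishes on $R$, so $W/a_2$ is regular off $\Lambda$. By (5) and (6), $\omega$ has poles only along $H_0$ and the lines. Along $H_0$ it has a logarithmic pole with residue $-7$.

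Let $f$ be an equation of a line $L$ at its general point, over which $\pi$ is étale. Along $\tilde L$ the quotient $a_2/f$ is a unit, so $\psi-T\log f$ is regular. Along $\iota\tilde L$ both terms are regular, because $\iota\tilde L\not\subset Z$ and $T$ is tangent to it. So $\omega-d\log f$ is regular at the general point of $L$.

The residue theorem on a general hyperplane section now gives $N-7\cdot6\equiv0$. $\square$

### Ordinary components, and the lines meeting a component

**Lemma 4.** *Let $A$ be the union of the ordinary components. Then*
$$(h(A),\gamma(A))=(h_1,\gamma_1)+j\,(4,2)$$
*for some $j\ge0$. Each summand $(4,2)$ comes from the full preimage of a smooth conic. The pair $(h_1,\gamma_1)$ comes from a possibly empty curve $A_1$, with $\gamma_1\in\mathbb Z$ and*
$$h_1\le2\gamma_1\le(\pi_*A_1)^2\le h_1^2/6 .$$

*Proof.* Every ordinary component satisfies $h\le2\gamma$. If $w\equiv0$, this is (2). Otherwise, (4) shows that $W/a_3$ is a nonzero regular section of $\omega_R^2(-2H)$ on that component.

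Suppose an irreducible curve $G\subset X$, not in the branch locus, has $B=\pi^{-1}(G)\subset R$. Then $B$ is reduced, and
$$\deg\omega_B=2G^2+4H\cdot G,\qquad \deg\omega_R|_B=2H\cdot G .$$
The first number is at most the second, with equality only if $B$ is disjoint from the rest of $R$. So $-2\le G^2\le-H\cdot G$. As $G$ is not a line, it is a conic and equality holds. Moreover $(h(B),\gamma(B))=(4,2)$.

Remove from $A$ the curves $B$ that it contains. What remains is a union $A_1$ of connected components of $R$, and it maps birationally onto its image. Hence
$$2\gamma_1=-2\chi(\mathcal O_{A_1})\le-2\chi(\mathcal O_{\pi(A_1)})=(\pi_*A_1)^2 .$$
The last inequality of the lemma is the Hodge index theorem. $\square$

For a union $\Gamma$ of components of $R$, write $\bar\Gamma=\pi_*\Gamma$, and let $m_L(\Gamma)$ be the length of $\Gamma\cap\tilde L$. This is the degree of the part of the divisor of $a_3$ on $\Gamma$ that is supported on $\tilde L$, so it is additive in $\Gamma$.

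**Lemma 5.** *With $h=h(\Gamma)$, $\gamma=\gamma(\Gamma)$ and $m_L=m_L(\Gamma)$,*
$$3\bar\Gamma+\sum_L m_LL\sim(2h-\gamma)H,\qquad \sum_L m_L=9h-6\gamma.\tag7$$
*Moreover $0\le m_L\le\bar\Gamma\cdot L$, and $m_L(R)=3$.*

*Proof.* The lines $\ell$ form a ruled surface over the normalization of $\Gamma$. Its pushforward to $Q$ has degree $4h-2\gamma$, so is $2h-\gamma$ times the hyperplane class. On the ruled surface, $F$ vanishes three times along the marked section and along the fibers given by the divisor of $a_3$, and nowhere else. The projection formula gives (7).

A local equation of $L$ pulls back into the ideal $(a_3)$ of $\tilde L$, and no component of $\Gamma$ lies over $L$. Hence $m_L\le\bar\Gamma\cdot L$. Finally,
$$m_L(R)=\deg\omega_Z|_{\tilde L}-\deg\omega_{\tilde L}=1+2=3.\qquad\square$$

*Proof of Theorem 3.* Let $C$ be any union of null components, with invariants $h,\gamma,m_L$. By Lemma 2 and adjunction, $\bar C^2\ge2\gamma$. Intersecting (7) with $\bar C$ gives
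$$\sum m_L^2\ \le\ \sum m_L\,(\bar C\cdot L)\ \le\ 2h^2-h\gamma-6\gamma.\tag8$$
For a single rational component we have $\gamma=-1$, so $9h+6\le2h^2+h+6$, that is, $h\ge4$. Hence every null component satisfies $h+4\gamma\ge0$. By (3),
$$h(A)+4\gamma(A)\le420-9N.\tag9$$

If $A$ is empty, then $43\le N\le46$. This contradicts Lemma 3, because $p=0$ or $p\ge5$.

So $A$ is nonempty. From now on $C$ is the union of all the null components. Lemma 4, (3) and (9) leave the following possibilities, written as pairs $(h,\gamma)$.

| $A$ | $C$ if $N=43$ | $C$ if $N=44$ | $C$ if $N=45$ |
|---|---|---|---|
| $(4,2)$ | $(13,2)$ | $(12,0)$ | $(11,-2)$ |
| $(6,3)$ | $(11,1)$ | $(10,-1)$ | |
| $(7,4)$ | $(10,0)$ | $(9,-2)$ | |
| $(8,4)$ | $(9,0)$ | $(8,-2)$ | |
| $(8,5)$ | $(9,-1)$ | | |
| $(9,5)$ | $(8,-1)$ | | |
| $(9,6)$ | $(8,-2)$ | | |
| $(10,5)$ | $(7,-1)$ | | |

**Case 1: $A$ has type $(7,4)$.** Then $A=A_1$ and $\bar A^2=8$. The class $\bar A-H$ has square 0 and degree 1. It is effective by Riemann–Roch, so it is a line. But a line has square $-2$.

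**Case 2: $C$ has type $(11,1)$, $(9,0)$, $(9,-1)$ or $(12,0)$.** Then $h-3\gamma$ is 8, 9 or 12, contradicting Lemma 2.

**Case 3: $C$ has type $(7,-1)$, $(8,-1)$, $(8,-2)$ or $(11,-2)$.** The right side of (8) is 111, 142, 156 and 276 respectively. Use $m^2\ge3m-2$ for the first three types and $m^2\ge5m-6$ for the last. By (7), the left side of (8) is then at least 121, 148, 164 and 285 respectively, a contradiction.

**Case 4: $C$ has type $(10,-1)$ and $N=44$.** Here $\sum m_L=96$, so $\sum m_L^2\ge5\cdot96-6\cdot44=216$. This equals the right side of (8), so every $m_L$ is 2 or 3. In particular $\bar C\cdot L\ge2$ for all $L$.

Also $A=A_1$ and $\bar A^2=\bar A\cdot H=6$, so $\bar A$ is numerically equivalent to $H$. Intersecting (7) for $A$ with $\bar C$ gives
$$\sum m_L(A)\,(\bar C\cdot L)=90-30=60 .$$
But $\sum m_L(A)=36$, so the left side is at least 72.

**Case 5: $C$ has type $(13,2)$ and $N=43$.** Here $A=\pi^{-1}(G)$ for a conic $G$, so $m_L(A)=G\cdot L$. This is at most 1, since $Q$ contains no plane. By (7),
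$$6G+\sum m_L(A)L\sim6H,$$
and exactly 24 lines meet $G$. As $m_L(R)=3$, these lines have $m_L(C)=2$, and the other 19 have $m_L(C)=3$.

Intersecting (7) for $C$ with $G$ gives $3\,\bar C\cdot G+48=48$, so $\bar C\cdot G=0$. The displayed relation then shows that the numbers $\bar C\cdot L$ sum to $6\cdot13=78$ over the 24 lines. Therefore
$$\sum m_L(C)\,(\bar C\cdot L)\ge2\cdot78+19\cdot9=327,$$
whereas the right side of (8) is 300.

Every case is impossible, so $N\le42$. $\square$

## References

[BR] T. Bauer and S. Rams, *Counting lines on projective surfaces*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 24 (2023), 1285–1299.

[C] B. Conrad, *Grothendieck Duality and Base Change*, Lecture Notes in Math. 1750, Springer, 2000.

[CS] C. Camacho and P. Sad, *Invariant varieties through singularities of holomorphic vector fields*, Ann. of Math. 115 (1982), 579–595.

[D1] A. Degtyarev, *Lines on smooth polarized K3-surfaces*, Discrete Comput. Geom. 62 (2019), 601–648.

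[D2] A. Degtyarev, *Lines in supersingular quartics*, J. Math. Soc. Japan 74 (2022), 973–1019.

[DR] A. Degtyarev and S. Rams, *On K3 complete intersections with maximal number of lines*, arXiv:2611.37398.

[J] J. Jang, *Néron–Severi group preserving lifting of K3 surfaces and applications*, Math. Res. Lett. 22 (2015).

[RS1] S. Rams and M. Schütt, *64 lines on smooth quartic surfaces*, Math. Ann. 362 (2015), 679–698.

[RS2] S. Rams and M. Schütt, *112 lines on smooth quartic surfaces (characteristic 3)*, Q. J. Math. 66 (2015), 941–951.

[S] B. Segre, *The maximum number of lines lying on a quartic surface*, Quart. J. Math. Oxford 14 (1943), 86–96.
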